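\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}{Definition}
\theoremstyle{remark}
\newtheorem{Rem}{Remark}

\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\diam}{diam}
\newcommand{\cC}{\mathcal C}
\newcommand{\cI}{\mathcal I}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cS}{\mathcal S}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}

\begin{document}

\title{Uryson width and greedy colouring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A proper metric space whose $R$-balls have small $n$-dimensional Hausdorff
content has $(n-1)$-dimensional Uryson width at most $R$. This theorem is due to
Guth for volume and to Liokumovich--Lishak--Nabutovsky--Rotman in general. We
prove it by greedily colouring a single cover by balls, which reduces the
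arguments of Papasoglu and Nabutovsky to one short lemma on finite families of
sets. The same lemma gives Papasoglu's refinement of the theorem.
\end{abstract}

\maketitle

\section{Introduction}

Uryson width measures the scale at which a space begins to look
lower-dimensional. The surface of a long thin pipe, for instance, looks like an
interval at any scale larger than its girth. Formally, the $q$-dimensional width
$UW_q(X)$ of a metric space $X$ is the infimum of the numbers $W$ for which some
continuous map from $X$ to a simplicial complex of dimension at most $q$ has all
its fibers of diameter at most $W$.

Gromov \cite{Gr} asked whether volume controls width, and Guth \cite{Gu2} showed
that it does, even locally:

\begin{Thm}\label{volume}
For each $n$ there is $\epsilon_n>0$ such that $UW_{n-1}(M)\le R$ whenever $M$
is a closed Riemannian $n$-manifold all of whose $R$-balls have volume at most
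$\epsilon_nR^n$.
\end{Thm}

Liokumovich, Lishak, Nabutovsky and Rotman \cite{LLNR} extended this to metric
spaces, with the Hausdorff content $HC_n$ in place of volume. We prove their
theorem in the following form. It contains Theorem \ref{volume} (see Remark
\ref{vol}) and Theorems 2.3 and 3.1 of \cite{P1}.

\begin{Thm}\label{content}
Let $X$ be a proper metric space, $n\ge1$ an integer and $R>0$. Suppose that
\[
HC_n(B(x,R))<\frac1{n!}\Big(\frac R5\Big)^n\qquad\text{for all }x\in X.
\]
Then $X$ has a continuous map to a locally finite simplicial complex of
dimension at most $n-1$ under which the preimage of each simplex has diameter at
most $R$. In particular $UW_{n-1}(X)\le R$.
\end{Thm}

The simplest earlier proofs known to us are that of Papasoglu \cite{P1} and its
streamlined form due to Nabutovsky \cite{Na}. They cut $X$ into small pieces
along a closed set of almost minimal $(n-1)$-content and apply the theorem
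inductively to that set. This scheme needs a co-area inequality for content. It
needs a second content, with restricted radii, to make up for the lack of
additivity, and it carries error terms because a minimizer may not exist. The
case $n=1$ has its own proof, and at each later step a map has to be extended
over the pieces.

The purpose of this note is to show that one can do without all of this. We use
the content only once, to choose a cover by balls. After that we deal with finite
sums, so weights add and extrema are attained. The induction starts at $n=0$,
where it is trivial, and the only map we build is the usual map to a nerve. The
constant also improves: the bounds in \cite[Theorem 1.4]{Na} give width at most
$R$ from content below $(R/8n)^n$ for compact spaces, and below about
$(R/16n)^n$ for proper ones.

Here is the idea for $n=2$. Cover $X$ by small balls so that the sum of their
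squared diameters is least. Paint some of the balls red, making their total
diameter as large as possible without creating a red chain that reaches far.
Paint the others blue. Suppose that a blue chain leads far away from a point $x$.
Then the blue balls meeting $B(x,s)$ have total diameter at least $s$. So do the
balls that cross the sphere of radius $s$, since otherwise we would gain by
painting these blue and all the balls inside red. Integrating in $s$ shows that
the sum of squared diameters near $x$ is large, which is impossible for our
cover. So neither colour has a chain that reaches far, and $X$ maps to a graph
with small fibers.

The comparison of an extremal cut with a sphere is Papasoglu's idea \cite{P1},
which in turn is related to Guth's use of the Schoen--Yau method \cite{Gu1}. The
bound $t^n/n!$, obtained by integrating over all radii, comes from Nabutovsky's
treatment of volume \cite{Na}. Versions of the argument that count the vertices
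of a graph were given by Papasoglu \cite{P2} and by Avvakumov, Balitskiy, Hubard
and Karasev \cite[Section 2]{ABHK}; see also \cite{KST} for an older colouring
theorem of this kind. The closest to ours is \cite{ABHK}, and Lemma \ref{colour}
is a weighted analogue of the induction there. Nearly optimal covers are used
against the non-additivity of content in \cite{LLNR}, and weighted covers are
used to bound content from below in \cite{Ki}. What we add is that the discrete
induction works for sets of arbitrary, unequal sizes if the $k$-th step weighs
them by $\diam^k$, and that applying it to a cover of least weight proves the
whole theorem.

Section 2 contains the complete proof for compact spaces. In Section 3 we pass to
proper spaces by a diagonal argument, and prove Papasoglu's refinement, in which
only the boundaries of suitable neighbourhoods are assumed to be small. The
example in Section 4 shows that our width bound in the refinement is sharp.

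\section{The width of a compact space}

We write $B(x,r)$ for the open ball and $\bar B(x,r)$ for the closed ball.

\begin{Def}
For $A\subseteq X$, the \emph{Hausdorff content} $HC_n(A)$ is
$\inf\sum_j r_j^n$, taken over the finite or countable collections of balls
$B(y_j,r_j)$ that cover $A$.
\end{Def}

By a \emph{family} we mean a set of non-empty bounded subsets of $X$.

\begin{Def}
A \emph{chain} in a family is a finite sequence of members, each of which meets
the next. The family is \emph{$D$-scattered} if the union of every chain in it
has diameter at most $D$. Being joined by a chain is an equivalence relation on
the members, and the union of an equivalence class is a \emph{cluster}.
\end{Def}

The clusters of a $D$-scattered family are pairwise disjoint and have diameter at
most $D$. These families are our colour classes. Their link with width is the
standard nerve construction.

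\begin{Lem}\label{nerve}
Suppose that $n$ $D$-scattered families of open sets together cover $X$, and that
each bounded set meets only finitely many of their members. Then there are a
locally finite complex $\Sigma$ of dimension at most $n-1$ and a continuous map
$f:X\to\Sigma$ with $\diam f^{-1}(e)\le D$ for each simplex $e$.
\end{Lem}

\begin{proof}
The clusters of the $n$ families form an open cover in which each point lies in
at most $n$ sets and each set meets finitely many others. So its nerve is locally
finite and has dimension at most $n-1$. A subordinate partition of unity defines
a map $f$ to the nerve, and the preimage of the open star of a vertex lies in the
corresponding cluster. Let $\Sigma$ be the barycentric subdivision of the nerve.
Each closed simplex of $\Sigma$ lies in one of these stars.
\end{proof}

\noindent\textbf{Notation.} For a finite family $\cV$, an integer $k\ge0$ and a
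set $B\subseteq X$, put
\[
w_k(\cV)=\sum_{V\in\cV}(\diam V)^k,\qquad
\cV[B]=\{V\in\cV: V\cap B\ne\emptyset\}.
\]
Here $0^0=1$, so $w_0$ counts the members.

The next lemma is the main step.

\begin{Lem}\label{colour}
Let $n\ge0$ and $D>0$, and let $\cV$ be a finite family in a metric space $X$. If
$\cV$ is not a union of $n$ $D$-scattered families, then there is $x\in X$ such
that
\[
w_n\big(\cV[B(x,t)]\big)\ge\frac{t^n}{n!}\qquad\text{for all }0<t\le D/2.
\]
\end{Lem}

\begin{proof}
For $n=0$ the hypothesis says that $\cV$ has a member, and any point $x$ of that
member will do.

Let $n\ge1$. Choose a $D$-scattered subfamily $\cC\subseteq\cV$ with
$w_{n-1}(\cC)$ as large as possible. Then $\cW=\cV\setminus\cC$ is not a union of
$n-1$ $D$-scattered families. Let $x$ be the point that the induction hypothesis
gives for $\cW$.

Let $B=B(x,s)$, where $0<s\le D/2$. Divide $\cV[B]$ into the family $\cI_s$ of
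members contained in $B$ and the family $\cS_s$ of members that meet both $B$ and
its complement. The family
\[
(\cC\setminus\cC[B])\sqcup\cI_s
\]
is $D$-scattered. Indeed, its first part lies outside $B$ and its second part
inside, so a chain in it either is a chain in $\cC$ or stays in $B$. By the
choice of $\cC$ we get $w_{n-1}(\cI_s)\le w_{n-1}(\cC[B])$. Subtracting both
sides from $w_{n-1}(\cV[B])$ gives
\[
w_{n-1}(\cS_s)\ge w_{n-1}(\cW[B])\ge\frac{s^{n-1}}{(n-1)!}.
\]
By the triangle inequality, the values of $s$ for which a given $V$ belongs to
$\cS_s$ form an interval of length at most $\diam V$. Also
$\cS_s\subseteq\cV[B(x,t)]$ for $s\le t$. Hence
\[
w_n\big(\cV[B(x,t)]\big)\ge\int_0^t w_{n-1}(\cS_s)\,ds\ge\frac{t^n}{n!}.
\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{content} for compact $X$]
Rescale so that $R=5$. Take finitely many points $x_i$ such that the balls
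$B(x_i,1/2)$ cover $X$. By hypothesis the compact set $\bar B(x_i,9/2)$ has a
finite cover $\cP_i$ by open balls whose radii satisfy $\sum r_j^n<1/n!$. These
balls have diameter less than $2$, and $w_n(\cP_i)<2^n/n!$.

Among the subfamilies of $\cP=\bigcup_i\cP_i$ that cover $X$, choose $\cV$ with
$w_n(\cV)$ least. Given $x\in X$, pick $i$ with $x\in B(x_i,1/2)$. The members of
$\cV[B(x,2)]$ lie in $\bar B(x_i,9/2)$, so exchanging them for $\cP_i$ leaves a
cover. Therefore
\begin{equation}\label{light}
w_n\big(\cV[B(x,2)]\big)\le w_n(\cP_i)<\frac{2^n}{n!}.
\end{equation}
This holds for every $x$, so by Lemma \ref{colour}, with $D=5$ and $t=2$, the
cover $\cV$ is a union of $n$ $5$-scattered families. Now apply Lemma
\ref{nerve}.
\end{proof}

\begin{Rem}\label{vol}
The volume of a Riemannian $n$-manifold is a constant multiple of its
$n$-dimensional Hausdorff measure. So $HC_n(B)\le c_n\vol(B)$ for every ball $B$,
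with $c_n$ depending only on $n$, and Theorem \ref{volume} follows. For volume,
\cite[Theorem 1.1]{Na} has a better constant than the one obtained in this way,
and it lets the radius depend on the centre.
\end{Rem}

\begin{Rem}
For a bound in terms of the total content no exchange of covers is needed. By
Lemmas \ref{nerve} and \ref{colour}, every finite open cover $\cV$ of a compact
space $X$ satisfies $UW_{n-1}(X)\le2\,(n!\,w_n(\cV))^{1/n}$. Hence
\[
UW_{n-1}(X)\le4\,\big(n!\,HC_n(X)\big)^{1/n}.
\]
\end{Rem}

\section{Proper spaces and a refinement}

In this section $X$ is \emph{proper}, that is, its closed bounded subsets are
compact. We pass from compact subsets to $X$ by the usual compactness principle
for colourings, as in \cite{dBE}.

\begin{Lem}\label{limit}
Let $\cP$ be a family such that each bounded set meets only finitely many of its
members. If every compact subset of $X$ can be covered by $n$ $D$-scattered
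subfamilies of $\cP$, then so can $X$.
\end{Lem}

\begin{proof}
Fix $o\in X$, and for $m=1,2,\dots$ let $\cC_1^m,\dots,\cC_n^m$ be such
subfamilies for $\bar B(o,m)$. As $\cP$ is countable, we may pass to a
subsequence along which, for each $V\in\cP$ and each $k$, the statement
$V\in\cC_k^m$ is eventually true or eventually false. Let $\cC_k$ consist of the
$V$ for which it is eventually true.

A chain in $\cC_k$ is finite, so it is a chain in some $\cC_k^m$. Thus $\cC_k$ is
$D$-scattered. A point $x$ is covered at every large stage $m$ and lies in only
finitely many members of $\cP$. So for some $V\ni x$ and some $k$ we have
$V\in\cC_k^m$ infinitely often, and then $V\in\cC_k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{content} in general]
Again let $R=5$. Take for $\{x_i\}$ a maximal set of points at mutual distances
at least $1/2$. The balls $B(x_i,1/2)$ cover $X$, and each bounded set contains
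finitely many of the $x_i$. Define $\cP_i$ and $\cP$ as in Section 2, keeping in
$\cP_i$ only balls that meet $\bar B(x_i,9/2)$. Then each bounded set meets
finitely many members of $\cP$.

Consequently every compact set $K$ has a finite cover $\cV\subseteq\cP$ with
$w_n(\cV)$ least. Exchanging $\cV[B(x,2)]$ for $\cP_i$, where $x\in B(x_i,1/2)$,
leaves a cover of $K$, so \eqref{light} holds for all $x\in X$. By Lemma
\ref{colour}, $\cV$ is a union of $n$ $5$-scattered families. Lemmas \ref{limit}
and \ref{nerve} finish the proof.
\end{proof}

Papasoglu \cite[Theorem 3.3]{P1} observed that, as in the definition of inductive
dimension, it is enough for balls to have neighbourhoods with small boundary. In
his statement the neighbourhood of $B(x,R)$ lies in $B(x,10R)$, so it falls under
the case $D=20R$ of the next theorem; see Section 4 about the conclusion. We
obtain one colour by his cut-and-paste operation and the others from Lemma
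\ref{colour}.

\begin{Thm}\label{boundary}
Let $X$ be a proper metric space, $n\ge1$ and $0<R\le D$. Suppose that each ball
$B(x,R)$ lies in an open set $U$ with
\[
\diam U\le D\qquad\text{and}\qquad
HC_{n-1}(\partial U)<\frac1{(n-1)!}\Big(\frac R5\Big)^{n-1}.
\]
(For $n=1$ the second condition says that $\partial U$ is empty.) Then
$UW_{n-1}(X)\le D$.
\end{Thm}

\begin{proof}
Let $R=5$, take the points $x_i$ of the previous proof, and let
$U_i\supseteq B(x_i,5)$ be given by the hypothesis. Cover the compact set
$\partial U_i$ by a finite family $\cP_i$ of open balls that meet it, have
diameter less than $2$, and satisfy $w_{n-1}(\cP_i)<2^{n-1}/(n-1)!$. For $n=1$
this family is empty. Let $\cP=\bigcup_i\cP_i$, and let $\cQ$ consist of the
non-empty sets $U_i\setminus\bigcup_{j\in J}\overline{U_j}$ with $J$ finite.
These sets are open. A bounded set meets finitely many of the $\overline{U_j}$,
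and so finitely many members of $\cP\cup\cQ$.

Consider pairs $(\cC,\cV)$ of finite families $\cC\subseteq\cQ$ and
$\cV\subseteq\cP$ in which the members of $\cC$ are pairwise disjoint. To
\emph{insert} $U_i$ is to replace such a pair by the pair
\[
\cC'=\{U_i\}\cup\{C\setminus\overline{U_i}:C\in\cC\},\qquad
\cV'=\cP_i\cup\{V\in\cV:V\not\subseteq U_i\},
\]
omitting empty sets. The family $\cC'\cup\cV'$ covers $\overline{U_i}$ and
everything that $\cC\cup\cV$ covered. So, given a compact set $K$, finitely many
insertions turn the empty pair into a pair that covers $K$.

Among the pairs that cover $K$ choose one with $w_{n-1}(\cV)$ least. This is
possible because only finitely many members of $\cP$ meet $K$. If
$x\in B(x_i,1/2)$, then the members of $\cV[B(x,2)]$ lie in $U_i$. Comparing our
pair with the result of inserting $U_i$, we get
\[
w_{n-1}\big(\cV[B(x,2)]\big)\le w_{n-1}(\cP_i)<\frac{2^{n-1}}{(n-1)!}.
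\]
Since $2\le D/2$, Lemma \ref{colour} shows that $\cV$ is a union of $n-1$
$D$-scattered families. The family $\cC$ is $D$-scattered too, as its members are
disjoint and have diameter at most $D$. Apply Lemma \ref{limit} to $\cP\cup\cQ$,
and then Lemma \ref{nerve}.
\end{proof}

\section{An example}

The bound $D$ in Theorem \ref{boundary} cannot be lowered. Give the cube
$X=[0,D]^n$ the sup metric. The set $U=X$ has diameter $D$ and empty boundary in
$X$, so the hypothesis holds for every $R\le D$. By Lebesgue's covering lemma,
every continuous map from the cube to a complex of dimension less than $n$ has a
fiber that meets two opposite facets (see \cite[Lemma 2.1]{BB}). Hence
$UW_{n-1}(X)=D$.

For $D=9R$ this cube also satisfies the hypothesis of \cite[Theorem 3.3]{P1}. The
conclusion of that theorem is printed in the arXiv version as
$UW_{n-1}(X)\le R$, and so it has to be read with a constant multiple of $R$ on
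the right. This is what the argument given there, with a $1000R$-separating set,
provides. Theorem \ref{boundary} gives $20R$.

\end{document}
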